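\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\bb}{{\boldsymbol\beta}}
\newcommand{\bs}{{\boldsymbol\sigma}}

\begin{document}

\title{Residues and zeros of the invariant trilinear forms\\ for the groups of real rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beckmann and Clerc computed, for the group $SO_0(1,d+1)$, the residues of the standard invariant trilinear form which are supported on the diagonal. We compute them for all the other groups of real rank one. Here covariance no longer determines the residue, and its normalization is no longer a product of Gamma factors. We construct a basis of the covariant bidifferential operators and express the coordinates of the residue by well-poised hypergeometric series. We then determine, with no restriction on the parameters, the zero set of the holomorphically normalized family.
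\end{abstract}

\section*{Introduction}

Let $G$ be the isometry group of a hyperbolic space over $\mathbb R,\mathbb C,\mathbb H$ or $\mathbb O$. The boundary of this space is $N\cup\{\infty\}$, where $N$ is a nilpotent group of homogeneous dimension $2\rho$, equipped with a homogeneous norm $|\cdot|$. The spherical principal series $\pi_\lambda$ of $G$ acts on functions on $N$. For $\bb=(\beta_1,\beta_2,\beta_3)\in\mathbb C^3$, the kernel
\[
l_\bb(x_1,x_2,x_3)=|x_1^{-1}x_2|^{\beta_3}\,|x_2^{-1}x_3|^{\beta_1}\,|x_3^{-1}x_1|^{\beta_2}
\]
defines a meromorphic family $\mathcal L_\bb$ of invariant trilinear forms. It has poles of the first type at $\beta_j\in-2\rho-2\mathbb N$, and poles of the second type along the planes
\[
\mathcal H_k:\quad \beta_1+\beta_2+\beta_3=-4\rho-2k,\qquad k\in\mathbb N=\{0,1,\dots\}.
\]
Along $\mathcal H_k$ the residue lives on the diagonal, and amounts to a covariant bidifferential operator of homogeneous degree $2k$.

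The real case, where $N=\mathbb R^d$, is well understood. The family was studied by Clerc and \O rsted \cite{co}. Beckmann and Clerc \cite{bc} computed its residues along $\mathcal H_k$, which are multiples of the operators of Ovsienko and Redou \cite{or}. Clerc \cite{c1,c2} then found the zero set of the normalized family and classified all invariant forms ($d\geq3$). The construction of bidifferential operators was carried over to Jordan algebras in \cite{bck}, where $N$ is still abelian. Over $\mathbb C,\mathbb H$ and $\mathbb O$, Ben Sa\"id, Koufany and Zhang \cite{bkz} constructed the family, located planes containing its poles and evaluated it on the spherical vector. To our knowledge, neither the residues nor the zeros were known for these groups.

We determine both. The residue along $\mathcal H_k$ is given for every $k$ by Theorem \ref{main}, as a sum of $[k/2]+1$ explicit covariant operators with explicit coefficients. Together with \cite{bc}, this covers all groups of real rank one. Theorem \ref{zeros} describes the zeros of the family, normalized so as to be entire. It vanishes where two planes of the first type meet, and its other zeros lie in the planes $\mathcal H_k$. For $k\geq1$ they form the lines
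\[
\beta_j\in 4\mathbb N\,\cup\,(2k+4\mathbb N),\qquad j=1,2\text{ or }3,
\]
to be compared with the lines $\beta_j\in2\mathbb N$ of the real case. For $k=0$ they are the zeros of a normalized series ${}_4F_3(1)$.

The method of \cite{bc} is an induction on $k$ by means of a Bernstein-Sato identity, which was found from the generic uniqueness of the invariant form. This uniqueness is special to the real case (see \cite{de}), and we shall see that the induction also breaks down (Proposition \ref{obstruction}). Instead we use the fact that a covariant operator $B$ is generically determined by $B(1\otimes\cdot)$. We compute enough moments of the residue to identify this operator, and we recover it by diagonalizing a Shapovalov form.

Section 1 reduces the residue to an integral over a sphere. The covariant operators are constructed in Section 2, and the Shapovalov form is diagonalized in Section 3. Section 4 computes the moments. The residue formula is proved in Section 5, and the zero set is found in Section 6. Section 7 compares the results with the real case.

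\section{The standard trilinear forms}

From now on the hyperbolic space is complex, quaternionic or octonionic, of dimension at least $2$ over the corresponding algebra, and $G$ is its full isometry group. For the following facts see \cite{cdkr,ko}. One has $N=\mathbb R^{2n}\times\mathbb R^q$, where $q=1,3$ or $7$ and $n$ is an integer with $q<2n$. The product is
\[
(X,Z)(X',Z')=(X+X',Z+Z'+2[X,X']),\qquad \langle[X,X'],\zeta\rangle=\langle J_\zeta X,X'\rangle,
\]
where $J_\zeta$ is skew-symmetric and $J_\zeta^2=-|\zeta|^2$. Let $o$ be the neutral element, let $\delta_t(X,Z)=(tX,t^2Z)$, and set
\[
\rho=n+q,\quad r=|X|^2,\quad u=r^2+|Z|^2,\quad |x|=u(x)^{1/4},\quad u_a(x)=u(a^{-1}x).
\]
The group $M$ of orthogonal automorphisms of $N$ is transitive on $S^{2n-1}\times S^{q-1}$. So the $M$-invariant polynomials are the polynomials in $r$ and $u$. The stabilizer of $\infty$ in $G$ is generated by $M$, the left translations and the dilations. To generate $G$ one adds an involution $\iota$, which satisfies $r\circ\iota=r/u$ and $u\circ\iota=1/u$. If the Jacobian of $g\in G$ at $x$ is written $\kappa(g,x)^{2\rho}$, then
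\begin{equation}\label{cov}
u_{ga}(gx)=\kappa(g,a)^2\kappa(g,x)^2\,u_a(x),\qquad \kappa(\iota,x)=u(x)^{-1/2}.
\end{equation}
The spherical principal series is given by
\[
\pi_\lambda(g)f(x)=\kappa(g^{-1},x)^{\rho+\lambda}f(g^{-1}x),
\]
and it is irreducible for $\lambda\notin\mathbb Z$. Identities involving $\pi_\lambda(g)$ are understood where $g$ is defined.

Let $X_1,\dots,X_{2n}$ be the left invariant vector fields attached to the standard basis of $\mathbb R^{2n}$. Put $L=\frac14\sum X_j^2$ and $\nabla f\cdot\nabla f'=\sum X_jf\,X_jf'$, and let $\Delta$ be the Laplacian in $Z$. On $M$-invariant functions $L=r(\partial_r^2+\Delta)+n\partial_r$, whence
\begin{align}
L(u^sr^i)&=i(i+n-1)\,u^sr^{i-1}+2s(2s+2i+\rho-1)\,u^{s-1}r^{i+1},\label{L}\\
\Delta(u^sr^i)&=2s(2s+q-2)\,u^{s-1}r^i-4s(s-1)\,u^{s-2}r^{i+2}.\label{Delta}
\end{align}
Let $\mathcal D_k$ be the space of left invariant, $M$-invariant differential operators which are homogeneous of degree $2k$. It is dual to the space of $M$-invariant polynomials of degree $2k$, and the operators $L^{k-2j}\Delta^j$, $0\leq j\leq[k/2]$, form a basis of it.

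It is convenient to replace $\bb$ by $\bs=(\sigma_1,\sigma_2,\sigma_3)$, where
\[
\sigma_j=\rho+\beta_j/2,\qquad |\bs|=\sigma_1+\sigma_2+\sigma_3,\qquad \lambda_j=|\bs|-\sigma_j-\rho .
\]
The plane $\mathcal H_k$ has equation $|\bs|=\rho-k$, and there $\lambda_j=-\sigma_j-k$. The standard basis of $\mathbb C^3$ is denoted by $e_1,e_2,e_3$. When the $\Re\beta_j$ are large, $l_\bb$ defines a distribution $\mathcal L_\bb$ on $N^3$, which by \eqref{cov} is invariant under $\pi_{\lambda_1}\otimes\pi_{\lambda_2}\otimes\pi_{\lambda_3}$. We normalize it as in \cite{c1}:
\[
\widetilde{\mathcal L}_\bb=\frac{\mathcal L_\bb}{\Gamma(\sigma_1)\Gamma(\sigma_2)\Gamma(\sigma_3)\Gamma(|\bs|-\rho)}.
\]

Its continuation is obtained as in \cite[Section 2]{bc}. Polar coordinates and the symmetry $\delta_{-1}$ show that
\[
U_\sigma=u^{(\sigma-\rho)/2}/\Gamma(\sigma)
\]
is an entire family of tempered distributions on $N$. For $l\in\mathbb N$, they show that $U_{-l}$ is supported at $o$ and that $r^lU_{-l}$ is a nonzero multiple of the Dirac mass. Convolution with $U_\sigma$ is the Knapp-Stein operator, which intertwines $\pi_\sigma$ and $\pi_{-\sigma}$. For $\sigma=-1$ it is a nonzero element of $\mathcal D_1$, so that
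\begin{equation}\label{yamabe}
L\,\pi_{-1}(g)=\pi_1(g)\,L .
\end{equation}

Let $\Sigma=\{(y,z)\in N^2\,;\,u(y)+u(z)=1\}$, with the measure $d\mu$ such that $dy\,dz=t^{4\rho-1}dt\,d\mu$ in polar coordinates. On $\Sigma$, the maps $y$, $z$ and $y^{-1}z$ take the value $o$ on three disjoint sets, and they are submersions there. Hence
\[
\mathcal I_\bs=U_{\sigma_3}(y)\,U_{\sigma_1}(y^{-1}z)\,U_{\sigma_2}(z)\,d\mu
\]
is an entire family of distributions on $\Sigma$. It is zero if and only if two of the $\sigma_j$ belong to $-\mathbb N$.

For $\bs\in\mathcal H_k$, define a bidifferential operator $R_\bs$ by
\[
R_\bs\varphi(x)=\mathcal I_\bs(\varphi_{x,2k}),\qquad \varphi\in\mathcal C^\infty(N^2),
\]
where $\varphi_{x,2k}$ is the part of homogeneous degree $2k$ of the Taylor series of $(y,z)\mapsto\varphi(xy,xz)$. It is holomorphic in $\bs$ on all of $\mathcal H_k$.

\begin{proposition}\label{cont}
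The family $\widetilde{\mathcal L}_\bb$ is entire. On $\mathcal H_k$,
\[
\widetilde{\mathcal L}_\bb(f\otimes\varphi)=\frac{(-1)^kk!}{2}\int_Nf\,R_\bs\varphi\,dx .
\]
If no $\sigma_j$ is in $-\mathbb N$, the residue of $\mathcal L_\bb(f\otimes\varphi)$ with respect to the variable $\beta_1+\beta_2+\beta_3$ is $\prod_j\Gamma(\sigma_j)\int_Nf\,R_\bs\varphi\,dx$. The operator $R_\bs$ intertwines $\pi_{\lambda_2}\otimes\pi_{\lambda_3}$ and $\pi_{\lambda_2+\lambda_3+\rho+2k}$.
\end{proposition}

\begin{proof}
For $\psi\in\mathcal C_c^\infty(N^3)$ let $\Psi(y,z)=\int_N\psi(x,xy,xz)\,dx$. Then
\begin{equation}\label{radial}
\widetilde{\mathcal L}_\bb(\psi)=\frac1{\Gamma(|\bs|-\rho)}\int_0^\infty t^{2(|\bs|-\rho)}\,\mathcal I_\bs(\Psi\circ\delta_t)\,\frac{dt}t .
\end{equation}
The function $t\mapsto\mathcal I_\bs(\Psi\circ\delta_t)$ is smooth, even and compactly supported. Its Taylor expansion at $0$ gives the continuation and the two formul\ae. The invariance persists under continuation. The last assertion follows, because the dual of $\pi_{\lambda_1}$ is $\pi_{-\lambda_1}$ and $-\lambda_1=\lambda_2+\lambda_3+\rho+2k$.
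\end{proof}

\section{Covariant bidifferential operators}

Let $\tau=\pi_{-\rho-2}$. By \eqref{cov}, $\tau(g)u_a=\kappa(g,a)^{-2}u_{ga}$ and $\tau(\iota)u=1$. So the orbit $\Xi=\tau(G)1$ consists of the positive multiples of $1$ and of the $u_a$. It spans a finite dimensional space $V$ of polynomials, which is already spanned by the $u_a$. The formula $\langle u_a,v\rangle=v(a)$ defines a nondegenerate invariant symmetric bilinear form on $V$, and $\langle1,u_a\rangle=1$, $\langle1,1\rangle=0$.

In this section $t=-(\rho+\lambda)/2$, so that $\pi_\lambda(g)\xi^t=(\tau(g)\xi)^t$ for $\xi\in\Xi$.

\begin{lemma}\label{jets}
Let $\lambda\notin\mathbb Z$ and $x\in N$. The functions $\xi^t$, where $\xi\in\Xi$ and $\xi(x)\neq0$, span the jets of any given order at $x$.
\end{lemma}

\begin{proof}
Otherwise there is a left invariant operator $P\neq0$ with $Pu^t=0$ outside $o$. We may take $P$ homogeneous, of degree $i$. The distribution $PU_{-\lambda}$ is supported at $o$, has degree $-2\rho-2\lambda-i$, and has parity $(-1)^i$ under $\delta_{-1}$. As $\lambda\notin\mathbb Z$, it is zero. So $P$ kills the image of the Knapp-Stein operator with values in $\pi_\lambda$. This image is dense by irreducibility, a contradiction.
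\end{proof}

Set
\[
E_\lambda=L^2+(\lambda+1)^2\Delta,\qquad \eta(\lambda)=(\lambda+1)(\lambda+2)(\lambda+n+1)(\lambda+\rho),
\]
and $\eta_k(\lambda)=\prod_{i=0}^{k-1}\eta(\lambda+2i)$. From \eqref{L} and \eqref{Delta} we get $E_\lambda u^t=\eta(\lambda)u^{t-1}$, hence $E_\lambda\xi^t=\eta(\lambda)\langle1,\xi\rangle\xi^{t-1}$ for all $\xi\in\Xi$. Choose a basis of $V$ of the form $v_\alpha=\tau(g_\alpha)1$, with dual basis $v^\alpha$, and let
\[
D_\lambda f=\sum_\alpha\big(\pi_{\lambda+2}(g_\alpha)\,E_\lambda\,\pi_\lambda(g_\alpha)^{-1}f\big)\otimes v^\alpha .
\]
This is a $V$-valued differential operator, polynomial in $\lambda$, and
\begin{equation}\label{D}
D_\lambda\xi^t=\eta(\lambda)\,\xi^{t-1}\otimes\xi\qquad(\xi\in\Xi).
\end{equation}
By Lemma \ref{jets} it does not depend on the $g_\alpha$. As the points $g_\alpha\infty$ may be chosen to avoid any given point, it is defined on all of $N$. It is an analogue of the tractor $D$ operator of conformal and CR geometry (see \cite{gg}).

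For $P\in\mathcal D_k$, $\mu\in\mathbb C$ and $\xi=\tau(g)1$, let
\[
P^\xi_\mu=\pi_\mu(g)\,P\,\pi_\mu(g)^{-1}.
\]
This operator on $\{\xi\neq0\}$ depends only on $\xi$, since the stabilizer of $1$ is $MN$.

\begin{lemma}
There is a linear map $\Lambda_\mu^P$ from $V^{\otimes k}$ to the differential operators on $N$, polynomial in $\mu$, such that $\Lambda^P_\mu(\xi^{\otimes k})=P^\xi_\mu$ for all $\xi\in\Xi$.
\end{lemma}

\begin{proof}
The map $P\mapsto P_\mu^\xi$ is multiplicative, so it suffices to treat $L$ and $\Delta$. By \eqref{yamabe}, $L^\xi_\mu=\xi^{(1-\mu)/2}\circ L\circ\xi^{(1+\mu)/2}$. Using \eqref{L}, this reads
\begin{equation}\label{Lxi}
L^\xi_\mu f=\xi\,Lf+\frac{\mu+1}4\,\nabla\xi\cdot\nabla f+\frac{(\mu+1)(\mu+\rho)}{2(\rho+1)}\,(L\xi)f,
\end{equation}
which is linear in $\xi$. Taking $\xi$ among the $v_\alpha$, we see that $(E_\mu)^\xi_\mu f=\xi\,\langle\xi,D_\mu f\rangle$. Therefore
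\[
(\mu+1)^2\Delta^\xi_\mu f=\xi\,\langle\xi,D_\mu f\rangle-(L^\xi_\mu)^2f ,
\]
which is quadratic in $\xi$. As $\Delta^\xi_\mu$ is a polynomial of degree at most $2$ in $\mu$, interpolation at $\mu=0,1,2$ gives $\Lambda^\Delta_\mu$ for all $\mu$.
\end{proof}

Let $D^{(k)}_\lambda=D_{\lambda+2k-2}\circ\dots\circ D_{\lambda+2}\circ D_\lambda$, which has values in $V^{\otimes k}$. For $P\in\mathcal D_k$ define the bidifferential operator
\begin{equation}\label{F}
F^P_{\lambda,\mu}(f\otimes f')(x)=\Big(\Lambda^P_\mu\big(D^{(k)}_\lambda f(x)\big)f'\Big)(x).
\end{equation}

\begin{theorem}\label{bidiff}
$i)$ The operator $F^P_{\lambda,\mu}$ is polynomial in $(\lambda,\mu)$. It intertwines $\pi_\lambda\otimes\pi_\mu$ and $\pi_{\lambda+\mu+\rho+2k}$, and $F^P_{\lambda,\mu}(1\otimes\cdot)=\eta_k(\lambda)P$.

$ii)$ Let $\lambda\notin\mathbb Z$, and let $B$ be a bidifferential operator with the same intertwining property. Then $P=B(1\otimes\cdot)$ is in $\mathcal D_k$ and $B=\eta_k(\lambda)^{-1}F^P_{\lambda,\mu}$. So these operators form a space of dimension $[k/2]+1$.
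\end{theorem}

\begin{proof}
By \eqref{D},
\begin{equation}\label{Fxi}
F^P_{\lambda,\mu}(\xi^t\otimes f')=\eta_k(\lambda)\,\xi^{t-k}P_\mu^\xi f'.
\end{equation}
When $(\xi,f')$ is replaced by $(\tau(g)\xi,\pi_\mu(g)f')$, the function $\xi^{t-k}$ is transformed by $\pi_{\lambda+2k}(g)$ and $P^\xi_\mu f'$ by $\pi_\mu(g)$. Their product is transformed by $\pi_{\lambda+\mu+\rho+2k}(g)$. By Lemma \ref{jets} this proves $i)$ for $\lambda\notin\mathbb Z$, hence for all $\lambda$. It also shows that $F^P_{\lambda,\mu}$ does not depend on the choice of $\Lambda^P_\mu$.

In $ii)$, covariance under the stabilizer of $\infty$ gives $P\in\mathcal D_k$. The operator $B-\eta_k(\lambda)^{-1}F^P_{\lambda,\mu}$ kills every $1\otimes f'$. By covariance it kills every $\xi^t\otimes f'$, so it is zero by Lemma \ref{jets}.
\end{proof}

For invariant bilinear pairings on general parabolic geometries, including the CR case, see Kroeske \cite{kr}.

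\section{An orthogonal basis of $\mathcal D_k$}

Fix $k\in\mathbb N$ and $w\in\mathbb C$, and let $\omega=2w+q$. For $P\in\mathcal D_k$ put
\[
p_P=u^{k-w}\,Pu^w .
\]
By \eqref{L} and \eqref{Delta}, this is an $M$-invariant polynomial of degree $2k$, which depends polynomially on $w$. Define a bilinear form on $\mathcal D_k$ by
\[
(P'\,|\,P)=(P'p_P)(o).
\]
It is a realization of the Shapovalov form of a generalized Verma module, restricted to $M$-invariant vectors.

\begin{lemma}\label{sym}
The form $(\cdot\,|\,\cdot)$ is symmetric.
\end{lemma}

\begin{proof}
The function $h(y,z)=(\tau(\iota)u_y)(z)=u(z)\,u((\iota z)^{-1}y)$ is a polynomial with $h(o,z)=1$. It is symmetric by \eqref{cov}. As $p_P\circ\iota=u^{-k}p_P$,
\[
P_yh^w(o,z)=u(z)^w\,(Pu^w)\big((\iota z)^{-1}\big)=p_P(z).
\]
Hence $(P'\,|\,P)=P'_zP_yh^w(o,o)$, which is symmetric.
\end{proof}

Assume that $\omega\notin\mathbb Z$. Define $P_i\in\mathcal D_i$ by $P_0=1$, $P_1=L$ and
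\begin{equation}\label{rec}
P_{i+1}=LP_i-\frac{i(i+n-1)(\omega-i+1)(\omega+n-i)}{(\omega-2i)(\omega-2i+2)}\,\Delta P_{i-1}.
\end{equation}
This is a recurrence of continuous Hahn type. Related operators occur in branching problems for rank one groups \cite{moz,fw}. Set
\[
\alpha_i=\prod_{l=0}^{i-1}\frac{2(w-l)(\omega-l)(\omega+n-1-l)}{\omega-2l}.
\]
For $0\leq j\leq[k/2]$ and $i=k-2j$, let
\begin{equation}\label{Q}
Q_j=\Delta^jP_i,\qquad
\nu_j=16^j\,j!\,i!\,\Big(\frac q2\Big)_j(n)_i\,(i-w)_j\Big(i+1-\frac\omega2\Big)_j\,\alpha_i ,
\end{equation}
where $(a)_j=a(a+1)\cdots(a+j-1)$. Note that $\nu_j\neq0$.

\begin{proposition}\label{orth}
The $Q_j$ form an orthogonal basis of $\mathcal D_k$, and $(Q_j|Q_j)=\nu_j$.
\end{proposition}

\begin{proof}
Let $\phi_i=u^{w-i}r^i$. Eliminating $u^{w-i}r^{i-1}$ between \eqref{L} and \eqref{Delta} gives
\[
L\phi_i-\frac{i(i+n-1)}{2(w-i+1)(\omega-2i)}\,\Delta\phi_{i-1}=\frac{\alpha_{i+1}}{\alpha_i}\,\phi_{i+1},
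\]
because $(\omega+n-1)(\omega-2i)+i(i+n-1)=(\omega-i)(\omega+n-1-i)$. By induction $P_iu^w=\alpha_i\phi_i$. So, for $i=k-2j$,
\[
p_{Q_j}=\alpha_i\,r^i\,T,\qquad T=u^{2j-(w-i)}\Delta^ju^{w-i},
\]
and $T$ is a polynomial. For any polynomial $T'$ in $r$ and $|Z|^2$ one has
\[
L(r^iT')=r^{i-1}\big(i(i+n-1)T'+O(r)\big).
\]
Now $P_i$ is monic of degree $i$ in $L$. Hence $(Q_{j'}|Q_j)=0$ for $j'>j$, and by Lemma \ref{sym} for all $j'\neq j$. Moreover $(Q_j|Q_j)=\alpha_i\,i!\,(n)_i\,\Delta^jT(o)$. Finally, on $r=0$,
\[
T=4^j(i-w)_j\Big(i+1-\frac\omega2\Big)_j|Z|^{2j},\qquad\text{and}\qquad \Delta^j|Z|^{2j}=4^jj!\Big(\frac q2\Big)_j .\qedhere
\]
\end{proof}

\section{The moments of the residue}

For $m\in\mathbb N$ and $\sigma\in\mathbb C$ set
\[
\theta_m=m+\frac n2,\qquad d_m=\frac{(n)_m}{m!},\qquad b(\sigma)=\frac{n+1-\sigma}2,\qquad c(\sigma)=\frac{\rho-\sigma}2,
\]
\[
\gamma_\sigma(m)=\frac{(b(\sigma))_m}{\Gamma(c(\sigma))\,\Gamma(m+n+1-b(\sigma))}.
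\]
We write $b_j=b(\sigma_j)$ and $c_j=c(\sigma_j)=-\beta_j/4$. For a polynomial $p(\theta)$, let
\begin{equation}\label{S}
S_\bs[p]=\sum_{m=0}^\infty d_m\,\gamma_{\sigma_1}(m)\gamma_{\sigma_2}(m)\gamma_{\sigma_3}(m)\,p(\theta_m).
\end{equation}
Since $\gamma_\sigma(m)=O(m^{-\Re\sigma})$ locally uniformly in $\sigma$, the sum is holomorphic for $\Re|\bs|>n+\deg p$. For $P\in\mathcal D_k$, let $P^\flat(\theta)$ be obtained from $P$ by replacing $L$ by $-2\theta$ and $\Delta$ by $-1$. The $P^\flat$ are the polynomials of degree at most $k$ which have the parity of $k$. Finally let
\[
C=\frac{2^{5-2n-q}\,\pi^{2n+q+3/2}}{\Gamma(q/2)}.
\]

\begin{proposition}\label{moments}
Let $\bs\in\mathcal H_k$ and $w=k+(\sigma_2-\rho)/2$. For every $P\in\mathcal D_k$,
\begin{equation}\label{mom}
\mathcal I_\bs\big(p_P(z)\big)=C\,(\sigma_2)_{2k}\,S_{\bs+2ke_2}[P^\flat].
\end{equation}
\end{proposition}

The proof uses the Laguerre functions $\ell_m(r)=e^{-r}\,{}_1F_1(-m;n;2r)$. For a radial function $f$ on $\mathbb R^{2n}$, put $\widehat f(m)=\int f(X)\ell_m(|X|^2)\,dX$. Thus
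\begin{equation}\label{gauss}
\widehat{e^{-sr}}(m)=\pi^n\,(s-1)^m(s+1)^{-m-n}\qquad(s>0).
\end{equation}
The next lemma is a classical fact on twisted convolution. We prove the version we need.

\begin{lemma}\label{twisted}
Let $|\zeta|=1$ and let $f_1,f_2,f_3\in L^{3/2}(\mathbb R^{2n})$ be radial. Then
\[
\iint f_3(X)f_1(X'-X)f_2(X')\,e^{2i\langle J_\zeta X,X'\rangle}dX\,dX'=\Big(\frac2\pi\Big)^n\sum_md_m\prod_j\widehat f_j(m),
\]
and both sides converge absolutely.
\end{lemma}

\begin{proof}
The left side is continuous on $(L^{3/2})^3$ by Young's inequality. The $\ell_m$ are bounded by $1$ and are orthogonal, with squared norm $(\pi/2)^n/d_m$. By interpolation, $f\mapsto\widehat f$ is continuous from $L^{3/2}$ to $\ell^3(d_m)$, so the right side is continuous as well. By density we may take $f_j=e^{-s_jr}$. The left side is then a Gaussian integral, equal to
\[
\pi^{2n}(1+s_1s_2+s_2s_3+s_3s_1)^{-n}=2^n\pi^{2n}\Big(\prod(s_j+1)-\prod(s_j-1)\Big)^{-n}.
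\]
Conclude by the binomial series and \eqref{gauss}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{moments}]
Both sides are holomorphic on $\mathcal H_k$. Put $(a_1,a_2,a_3)=(\sigma_1,\sigma_2+k,\sigma_3)$, so that $a_1+a_2+a_3=\rho$. As $n<\rho<3n$, we may assume that $n/3<\Re a_j<n$ for all $j$. Let
\[
h_1=U_{\sigma_1},\qquad h_2=PU_{\sigma_2+2k},\qquad h_3=U_{\sigma_3}.
\]
Then $h_j$ is locally integrable, $M$-invariant and homogeneous of degree $2a_j-2\rho$, and $p_PU_{\sigma_2}=(\sigma_2)_{2k}h_2$. So we have to compute
\[
I=\int_\Sigma h_3(y)h_1(y^{-1}z)h_2(z)\,d\mu=\int_{N^2}\chi(X,X')\,h_3(y)h_1(y^{-1}z)h_2(z)\,dy\,dz .
\]
Here $y=(X,Z)$, $z=(X',Z')$, and $\chi\geq0$ is any function such that $\int_0^\infty\chi(tX,tX')\,dt/t=1$ for $(X,X')\neq0$.

For $X\neq0$, the function $h_j(X,\cdot)$ and its derivatives are integrable on $\mathbb R^q$. Its Fourier transform has the form $\tilde h_j(X,\zeta)=r^{a_j-n}H_j(r|\zeta|)$, with $H_j$ bounded and rapidly decreasing. For $|\zeta|=1$ this is a radial function $f_j\in L^{3/2}(\mathbb R^{2n})$. Integration in $Z$ and $Z'$ gives
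\[
I=(2\pi)^{-q}\int\chi(X,X')\,\tilde h_3(X,\zeta)\tilde h_1(X'-X,\zeta)\tilde h_2(X',\zeta)\,e^{2i\langle J_\zeta X,X'\rangle}\,d\zeta\,dX\,dX'.
\]
Apart from $\chi$, the measure being integrated is invariant under $(X,X',\zeta)\mapsto(tX,tX',t^{-2}\zeta)$. Write $|\zeta|=t^{-2}$, so that $d|\zeta|/|\zeta|$ becomes $2\,dt/t$, rescale $X$ and $X'$, and integrate first in $t$. By Lemma \ref{twisted}, which also gives the absolute convergence,
\begin{equation}\label{trace}
I=2\,(2\pi)^{-q}\,\frac{2\pi^{q/2}}{\Gamma(q/2)}\Big(\frac2\pi\Big)^n\sum_md_m\prod_j\widehat f_j(m).
\end{equation}

The transform of $U_\sigma$ is known (see \cite{ch}), and we recall its computation. For $0<\Re\sigma<n$ and $|\zeta|=1$, the usual integral representations of the Bessel function $K$ give, with $b=b(\sigma)$ and $c=c(\sigma)$,
\[
\tilde U_\sigma(X,\zeta)=\frac{2^{1-n+\sigma}\pi^{(q+1)/2}}{\Gamma(\sigma)\Gamma(b)\Gamma(c)}\int_1^\infty e^{-sr}(s^2-1)^{b-1}ds .
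\]
By \eqref{gauss} and the Beta integral, its Laguerre coefficients are $C_0\gamma_\sigma(m)$, where $C_0=2^{1-n}\pi^{n+(q+1)/2}$. This gives $\widehat f_1$ and $\widehat f_3$.

To obtain $\widehat f_2$, take $\phi\in\mathcal C_c^\infty(0,\infty)$ and form the Schwartz function
\[
\psi(X,Z)=\int\phi(|\zeta|)\,e^{-i\langle\zeta,Z\rangle}\ell_m(|\zeta|r)\,d\zeta .
\]
Then $(U_\sigma,\psi)=C_0\gamma_\sigma(m)\int\phi(|\zeta|)|\zeta|^{-\sigma}d\zeta$, first for $0<\Re\sigma<n$, and then for all $\sigma$ by continuation. Likewise $(h_2,\psi)=\widehat f_2(m)\int\phi(|\zeta|)|\zeta|^{-a_2}d\zeta$. The operator $P$ is its own transpose. By Laguerre's equation, applying it to $\psi$ multiplies $\phi$ by $P^\flat(\theta_m)|\zeta|^k$. Hence $\widehat f_2(m)=C_0\gamma_{\sigma_2+2k}(m)P^\flat(\theta_m)$, and \eqref{trace} yields \eqref{mom}.
\end{proof}

We shall use two identities for the series \eqref{S}. The first is immediate:
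\begin{equation}\label{shift}
\Big(\theta_m^2-\frac{(1-\sigma)^2}4\Big)\gamma_\sigma(m)=b(\sigma)c(\sigma)\,\gamma_{\sigma-2}(m).
\end{equation}
The second is Dougall's ${}_5F_4$ summation \cite[\S4.4]{ba}. For $\Re|\bs|>n+1$,
\begin{equation}\label{dougall}
S_\bs[2\theta]=\frac{\Gamma\big(\frac{|\bs|-n-1}2\big)}{\Gamma(n)\,\prod_j\Gamma(c_j)\,\prod_{i<j}\Gamma\big(\frac{\sigma_i+\sigma_j}2\big)} .
\end{equation}

\section{The residue formula}

\begin{theorem}\label{main}
Let $k\in\mathbb N$. For $\bs\in\mathcal H_k$, define $Q_j$ and $\nu_j$ by \eqref{rec} and \eqref{Q}, with $w=k+\beta_2/4$ and $\omega=2w+q$. Then the operator $R_\bs$, which gives the residue of $\mathcal L_\bb$ by Proposition \ref{cont}, is
\begin{equation}\label{formula}
R_\bs=C\,\frac{(\sigma_2)_{2k}}{\eta_k(\lambda_2)}\ \sum_{j=0}^{[k/2]}\frac{S_{\bs+2ke_2}[Q_j^\flat]}{\nu_j}\ F^{Q_j}_{\lambda_2,\lambda_3}\ .
\end{equation}
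Each term is holomorphic for $\sigma_2\notin\mathbb Z$. The singularities of the right side at $\sigma_2\in\mathbb Z$ are removable, and there the formula holds as a limit.
\end{theorem}

\begin{proof}
Let $\sigma_2\notin\mathbb Z$. Then $\lambda_2=-\sigma_2-k$ and $\omega=\sigma_2+2k-n$ are not integers. By Proposition \ref{cont} and Theorem \ref{bidiff}, $R_\bs=\eta_k(\lambda_2)^{-1}F^Q_{\lambda_2,\lambda_3}$ with $Q=R_\bs(1\otimes\cdot)\in\mathcal D_k$. By the definition of $R_\bs$,
\[
(Q\,|\,P)=R_\bs(1\otimes p_P)(o)=\mathcal I_\bs(p_P(z))\qquad(P\in\mathcal D_k).
\]
By Proposition \ref{orth}, $Q=\sum_j\nu_j^{-1}(Q|Q_j)\,Q_j$, and \eqref{formula} follows from Proposition \ref{moments}. The last assertion holds because $R_\bs$ is holomorphic on $\mathcal H_k$.
\end{proof}

By \eqref{shift}, each series in \eqref{formula} is a finite combination of series $S[2\theta]$ when $k$ is odd, and these are summed by \eqref{dougall}. When $k$ is even, it is a finite combination of series
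\begin{equation}\label{4F3}
S_\bs[1]=\frac{{}_4F_3\big(n,b_1,b_2,b_3\,;\,n+1-b_1,n+1-b_2,n+1-b_3\,;\,1\big)}{\prod_j\Gamma(c_j)\,\Gamma(n+1-b_j)} .
\end{equation}
For $k=0$ the theorem reads $R_\bs\varphi(x)=C\,S_\bs[1]\,\varphi(x,x)$. For $k=1$, write $\lambda=\lambda_2$ and $\mu=\lambda_3$. Then \eqref{Lxi}, \eqref{Fxi}, \eqref{dougall} and the duplication formula give
\begin{multline*}
R_\bs(f\otimes f')=-\frac{2^{q+1}\pi^{2n+q}}{n!\,\prod_j\Gamma(-\beta_j/2)}\Big((\lambda+1)(\lambda+\rho)\,f\,Lf'\\
-\tfrac12(\lambda+1)(\mu+1)\,\nabla f\cdot\nabla f'+(\mu+1)(\mu+\rho)\,f'Lf\Big).
\end{multline*}

\section{The zeros of the normalized family}

\begin{theorem}\label{zeros}
The form $\widetilde{\mathcal L}_\bb$ is zero if and only if one of the following conditions holds:

$i)$ at least two of the $\beta_j$ belong to $-2\rho-2\mathbb N$;

$ii)$ $\bb\in\mathcal H_k$ with $k\geq1$, and some $\beta_j$ belongs to $4\mathbb N\cup(2k+4\mathbb N)$;

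$iii)$ $\bb\in\mathcal H_0$ and the function \eqref{4F3} vanishes.
\end{theorem}

The difficulty lies in the even values of $k$, for which the series cannot be summed. Two lemmas will show that they do not vanish simultaneously.

\begin{lemma}\label{up}
Let $\Re|\bs|>n+4$. If $S_{\bs-2e_2}[1]=S_{\bs-4e_2}[1]=0$, then
\[
(\sigma_2-1)(\sigma_2-2)(\sigma_2-n-1)(\sigma_1+\sigma_2-2)(\sigma_2+\sigma_3-2)\,S_\bs[1]=0 .
\]
\end{lemma}

\begin{proof}
Put $a_0=n/2$, $a_j=(1-\sigma_j)/2$ for $j=1,2,3$, and $A(\theta)=\prod_{j=0}^3(\theta+a_j)$. The general term $W_m$ of $S_\bs[1]$ satisfies $W_{m+1}A(-\theta_{m+1})=W_mA(\theta_m)$, and $A(-\theta_0)=0$. Let
\[
p(\theta)=A(\theta)(\theta+\tfrac12)-A(-\theta)(\theta-\tfrac12).
\]
The series $S_\bs[p]$ telescopes, and $S_\bs[p]=\lim W_mA(\theta_m)(\theta_m+\frac12)=0$. The polynomial $p$ is even, of degree at most $4$. So $p-p(a_2)$ is a combination of $\theta^2-a_2^2$ and $(\theta^2-a_2^2)(\theta^2-(a_2+1)^2)$. By \eqref{shift} and the hypothesis, $p(a_2)S_\bs[1]=0$. It remains to note that $p(a_2)=A(a_2)(a_2+\frac12)$.
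\end{proof}

\begin{lemma}\label{carlson}
Assume that $\sigma_2\notin\mathbb Z$, $\sigma_1+\sigma_3\notin\mathbb Z$ and $c_1,c_3\notin-\mathbb N$. Then $S_{\bs+2ie_2}[1]\neq0$ for arbitrarily large integers $i$.
\end{lemma}

\begin{proof}
Suppose not. Let $v_m=\gamma_{\sigma_1}(m)\gamma_{\sigma_3}(m)$ and
\[
H(s)=\sum_md_mv_m\frac{(-s)_m}{(n+1+s)_m}.
\]
Let $K$ be a large integer and $\Re s\geq K$. For $m>K$ we have $|(K-s)_{m-K}|\leq|(s-K)_{m-K}|$, whence
\[
\Big|\frac{(-s)_m}{(n+1+s)_m}\Big|\leq\Big|\frac{(-s)_K\,(s-K)_{n+1+K}}{(s+m-2K)_{n+1+2K}}\Big|\leq C_K\Big(\frac{|s|}{m-K}\Big)^{n+1+2K}.
\]
So $H$ is holomorphic and of polynomial growth for $\Re s\geq K$. As $\sigma_2\notin\mathbb Z$, $S_{\bs+2ie_2}[1]$ is a nonzero multiple of $H(i-b_2)$. Thus $H(i-b_2)=0$ for all large $i$, and $H=0$ by Carlson's theorem \cite[\S5.3]{ba}.

For integers $0\leq m\leq j$,
\[
\prod_{0\leq l\leq j,\ l\neq m}\frac1{\theta_m^2-\theta_l^2}=\frac{2(-1)^j}{j!\,(n)_{j+1}}\ \theta_md_m\frac{(-j)_m}{(n+1+j)_m}.
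\]
So $H(j)$ is a nonzero multiple of the divided difference of the values $v_m/\theta_m$ at the nodes $\theta_0^2,\dots,\theta_j^2$. These differences vanish for $j\geq K$. By Newton's interpolation formula, $v_m$ is a polynomial in $m$.

On the other hand, one of $\sigma_1,\sigma_3$ is not an integer, say $\sigma_3$. If $b_1\in-\mathbb N$, then $v_0\neq0$ and $v_m=0$ for large $m$. Otherwise $v_m$ is equivalent to a nonzero multiple of $m^{-\sigma_1-\sigma_3}$. In neither case is $v_m$ a polynomial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zeros}]
Condition $i)$ means that $\mathcal I_\bs=0$, and then $\widetilde{\mathcal L}_\bb=0$ by \eqref{radial}. If $i)$ fails and $\bb$ lies in no $\mathcal H_k$, then \eqref{radial} shows that $\widetilde{\mathcal L}_\bb$ is nonzero outside the diagonal. The case of $\mathcal H_0$ is Theorem \ref{main}. So let $\bb\in\mathcal H_k$ with $k\geq1$. The form $\widetilde{\mathcal L}_\bb$ vanishes if and only if $R_\bs=0$, that is, if and only if $\mathcal I_\bs$ kills all polynomials of homogeneous degree $2k$ on $N^2$. Condition $ii)$ says that $c_j\in-\mathbb N$ or $c_j+\frac k2\in-\mathbb N$ for some $j$. We are free to permute the indices.

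\medskip\noindent\emph{Step 1: condition $ii)$ is sufficient.}
If $c_1\in-\mathbb N$, then $\gamma_{\sigma_1}=0$ and all series in \eqref{formula} vanish. For even $k$ there is no other case. Let $k$ be odd and $c_1+\frac k2\in-\mathbb N$. By \eqref{shift}, the series in \eqref{formula} are combinations of the $S_{\bs+(2k-2i)e_2}[2\theta]$ with $0\leq2i\leq k-1$. In \eqref{dougall} these contain the factor $1/\Gamma(c_1+\frac k2-i)$, which is zero. In both cases $R_\bs=0$ for $\sigma_2\notin\mathbb Z$, hence on the whole line by continuity.

\medskip\noindent\emph{Step 2: reduction of the converse.}
Assume that $i)$ and $ii)$ fail. If all $\sigma_j$ are positive, $\mathcal I_\bs$ is a positive measure with full support, and $\mathcal I_\bs(r(y)^k)>0$. Otherwise, after a permutation, we are in one of two cases:

\smallskip
(A) $\sigma_2\notin\mathbb Z$, and then $\sigma_1+\sigma_3\notin\mathbb Z$;

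(B) $\sigma_2=-l$ with $l\in\mathbb N$, and $\sigma_1,\sigma_3$ are positive integers.
\smallskip

\noindent In case (B) with $l\leq k$, the distribution $r(z)^l\mathcal I_\bs$ is a nonzero multiple of a positive measure with support $\Sigma\cap\{z=o\}$. Then $\mathcal I_\bs(r(z)^lr(y)^{k-l})\neq0$. So in case (B) we assume that $l>k$. For integers $a$ with $0\leq2a\leq k$, the relation $u^aU_{-l}=(-l)_{2a}U_{2a-l}$ then shows that
\begin{equation}\label{reduce}
R_{\bs+2ae_2}\neq0\ \Longrightarrow\ R_\bs\neq0 .
\end{equation}
Passing to $\bs+2ae_2$ replaces $(k,l)$ by $(k',l')=(k-2a,l-2a)$. It keeps $\sigma_1$, $\sigma_3$ and $l-k$ fixed, and it adds $2a$ to $l-2k$.

\medskip\noindent\emph{Step 3: $k$ odd.}
Take $P=L\Delta^{(k-1)/2}$. By \eqref{L}, $p_P=(\sigma_2+2k-1)p'$, where $p'$ is still polynomial in $\sigma_2$. Divide \eqref{mom} by this factor and apply \eqref{dougall}. On all of $\mathcal H_k$, $\mathcal I_\bs(p'(z))$ is a nonzero constant times
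\[
\frac{(\sigma_2)_{2k-1}}{\Gamma(c_2-k)\,\Gamma(\frac{\sigma_1+\sigma_3}2)\,\prod_{j=1,3}\Gamma(c_j)\Gamma(c_j+\frac k2)} .
\]
This is nonzero in case (A), and in case (B) when $l\geq2k-1$. If $k<l<2k-1$, choose $a$ so that $l'-2k'\in\{-1,0\}$. Then $k'\geq l-k$. As $\sigma_1+\sigma_3=\rho+l-k$, we get $\sigma_j<\rho+k'$, that is $c_j+\frac{k'}2>0$, for $j=1,3$. So the same expression is nonzero for $(k',l')$, and \eqref{reduce} applies.

\medskip\noindent\emph{Step 4: $k$ even.}
Suppose that $R_\bs=0$, and first that we are in case (A), or in case (B) with $l\geq2k$. Put $T_i=S_{\bs+2ie_2}[1]$. The numbers $(\sigma_2)_{2k}$, $b(\sigma_2+2k)$ and $c(\sigma_2+2k)$ are nonzero, and $k\geq2$. So \eqref{mom} and \eqref{shift} give $T_k=T_{k-1}=0$. For $i>k$ we have $|\bs|+2i>n+4$ and
\[
(\sigma_2+2i)+\sigma_3-2=2\big(c_1+i-1-\tfrac k2\big)\neq0,
\]
and similarly with $1$ and $3$ exchanged. By Lemma \ref{up} and induction, $T_i=0$ for all $i\geq k$ in case (A). This contradicts Lemma \ref{carlson}. In case (B) the induction runs as long as $\sigma_2+2i\leq0$, and gives
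\begin{equation}\label{end}
S_{(\sigma_1,\varepsilon,\sigma_3)}[1]=0\quad\text{for some }\varepsilon\in\{0,-1\}\text{ with }\sigma_1+\varepsilon+\sigma_3\geq\rho .
\end{equation}
In case (B) with $k<l<2k$, choose $a$ so that $l'-2k'\in\{0,1\}$; then $k'\geq0$. By \eqref{reduce}, $R_{\bs+2ae_2}=0$, and \eqref{mom} for $P=\Delta^{k'/2}$ gives \eqref{end} again.

Now for $\varepsilon\in\{0,-1\}$, the definition shows that $\gamma_\varepsilon(m)$ is a nonzero constant times $\theta_m\gamma_{\varepsilon+1}(m)$. So \eqref{end} says that $S_{(\sigma_1,\varepsilon+1,\sigma_3)}[2\theta]=0$. This contradicts \eqref{dougall}, since $\sigma_1,\sigma_3>0$ and $c_1,c_3\notin-\mathbb N$.
\end{proof}

\section{Final remarks}

\noindent{\bf 1.} The real case corresponds to $q=0$, $n=d/2$ and $\Delta=0$. Only the term $j=0$ of \eqref{formula} is then present. The Riesz composition formula takes the place of Proposition \ref{moments}, and $C\,S_{\bs+2ke_2}[Q_0^\flat]$ is to be replaced by
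\[
\frac{2(-1)^k\pi^{2n}}{\Gamma(n)\,\Gamma(n-\sigma_1)\,\Gamma(n-\sigma_2-2k)\,\Gamma(n-\sigma_3)}.
\]
This explains why a single operator and a product of Gamma factors suffice in \cite{bc}.

\medskip\noindent{\bf 2.} For the other groups no such simplification occurs, already for $k=0$. Call an affine line of $\mathbb C^3$ \emph{rational} if it is defined over $\mathbb Q$. By a theorem of Sabbah and Gyoja \cite{sa,gy}, there are Bernstein-Sato identities
\begin{equation}\label{BS}
B\,l_{\bb+4e_1}=\mathfrak b(\bb)\,l_\bb ,
\end{equation}
where $B$ is a differential operator whose coefficients are polynomial in the $x_j$ and in $\bb$, and $\mathfrak b$ is a product of nonzero affine forms with rational coefficients. In the real case, the induction of \cite{bc} works because the corresponding polynomial does not vanish identically on any $\mathcal H_k$ with $k\geq1$.

\begin{proposition}\label{obstruction}
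On $\mathcal H_0$, the function $S_\bs[1]$ has zeros which lie on no rational line. In every identity \eqref{BS} of the above form, $\mathfrak b$ vanishes identically on $\mathcal H_2$.
\end{proposition}

\begin{proof}
Up to nonzero constants, $\gamma_{-2}$ equals $\theta(\theta^2-\frac14)\gamma_1$ and $\gamma_{-3}$ equals $\theta(\theta^2-1)\gamma_0$. So \eqref{shift} and \eqref{dougall} evaluate $S_\bs[1]$ on the lines $\sigma_2=-2$ and $\sigma_2=-3$ of $\mathcal H_0$. Up to constants and reciprocals of Gamma functions, one finds respectively
\[
n(\sigma_1-1)(\sigma_3-1)-q\qquad\text{and}\qquad(n+1)(\sigma_1-2)(\sigma_3-2)-3q .
\]
The first polynomial, in which $\sigma_1+\sigma_3=\rho+2$, has discriminant $(n\rho)^2-4nq$. For $n\geq2$ this lies strictly between $(n\rho-2)^2$ and $(n\rho)^2$ and has their parity, so it is not a square. If $n=1$, then $q=1$ and the second polynomial, in which $\sigma_1+\sigma_3=5$, has nonreal roots.

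In both cases we have a zero of $S_\bs[1]$ with $\sigma_2\in\mathbb Z$ and $\sigma_1\notin\mathbb Q$. It lies on a single rational line, and it is an isolated zero on that line. So a branch of the zero curve through this point is contained in no rational line. It meets the union of these lines in a countable set, which proves the first assertion.

Choose $\bs\in\mathcal H_2$, on no rational line, such that $S_{\bs+2e_1}[1]=0$. The residue at $\bb+4e_1$ is then zero, whereas the residue at $\bb$ is not, by Theorem \ref{zeros}. So \eqref{BS} forces $\mathfrak b(\bb)=0$. A rational affine form which vanishes at this point vanishes on all of $\mathcal H_2$.
\end{proof}

\noindent{\bf 3.} We have not found an explicit identity \eqref{BS}. Nor have we classified the covariant bidifferential operators when $\lambda$ and $\mu$ are both integers. Theorems \ref{main} and \ref{zeros} do not depend on either question.

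\end{document}
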